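# Search versus Decision for Election Attacks: A Short Proof via Splitting

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hemaspaandra, Hemaspaandra, and Menton proved that if $\mathrm{P} \neq \mathrm{NP} \cap \mathrm{coNP}$, then each of twelve types of manipulation, bribery, and control has an election system in which winners are easy to compute, the existence of a successful attack is easy to decide, and a successful attack is hard to find. We give a short, self-contained proof of all twelve cases. One lemma provides a family of sets such that it is easy to tell whether a given set splits into two members of the family, but hard to find the split. Each attack is then a way of choosing such a split.

## 1 Introduction

Someone who wants to rig an election needs a plan, and the knowledge that a plan exists does not supply one. Consider a single strategic voter who wants candidate $p$ to win. Her decision problem asks whether some ballot achieves this, and her search problem asks for the ballot. Hemaspaandra, Hemaspaandra, and Menton [HHM12] showed that if $\mathrm{P} \neq \mathrm{NP} \cap \mathrm{coNP}$, the first problem can be easy while the second is hard. They showed the same for eleven other attacks.

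Planting a hard search problem in an election is straightforward. The difficulty is to keep the decision problem easy on *every* input, including inputs that hold only fragments of a planted instance or mix several instances together. The proof in [HHM12] deals with this attack by attack, using six election systems and several encodings of formulas and assignments. Our proof is simpler in three ways.

- Fragments and mixtures are dealt with once, in an elementary lemma that does not mention elections. That lemma contains the only encoding in the paper.
- A ballot is read as a partition, into the candidates above a fixed candidate and those below her. Manipulation and bribery thereby become partition problems too.
- One two-clause rule and one argument cover all four candidate-partition attacks. These include the hardest cases of [HHM12], where they take three systems, one of which has eight clauses.

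## 2 Preliminaries

### Elections

We use the model of [HHM12]. An election $(C,V)$ has a finite set $C$ of candidates, named by binary strings, and a finite collection $V$ of voters. Each voter casts a vote, which is a linear order on $C$. An election system maps each election to a possibly empty subset of $C$, its winners. When only some candidates take part in an election, the votes are restricted to those candidates. Either part of a partition may be empty.

### Election Winner, Manipulation, Bribery, and Control Problems

The winner problem asks whether a given candidate wins a given election. In an attack we are given an election and a candidate $p$, and the available actions are as follows.

- **Manipulation** [BTT89, BO91, CSL07]. Some designated voters have not yet voted, and the attacker chooses their votes.
- **Bribery** [FHH09]. The attacker changes at most $k$ votes, where $k$ is part of the input.
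- **Partition of voters** [BTT92, HHR07]. The attacker partitions $V$ into $(V_1,V_2)$. The survivors of $(C,V_1)$ and $(C,V_2)$ meet in a final round.
- **Run-off partition of candidates** [BTT92, HHR07]. The attacker partitions $C$ into $(C_1,C_2)$. The survivors of $(C_1,V)$ and $(C_2,V)$ meet in a final round.
- **Partition of candidates** [BTT92, HHR07]. The attacker partitions $C$ into $(C_1,C_2)$. The survivors of $(C_1,V)$ meet all of $C_2$ in a final round.

All rounds use the same system, and the final round uses all of $V$. Under *ties promote* (TP), every winner of a first-round election survives. Under *ties eliminate* (TE), only a unique winner does.

A *constructive* attack succeeds if $p$ ends up a winner, and a *destructive* attack succeeds if she does not. The decision problem asks whether a successful action exists. The search problem asks for a successful action, or for a report that there is none.

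## 3 Results

We prove the main theorem of [HHM12], which is Theorem 3.1 there as well.

**Theorem 3.1** *Suppose* $\mathrm{P} \neq \mathrm{NP} \cap \mathrm{coNP}$, *and let $\mathcal{A}$ be any of the twelve attacks in Table 1. Then some election system has its winner problem and its $\mathcal{A}$-decision problem in* P, *while no polynomial-time function solves its $\mathcal{A}$-search problem.*

| Attack | Variants | System |
| --- | --- | --- |
| manipulation | constructive, destructive | $\mathcal{E}_1^+$, $\mathcal{E}_1^-$ |
| bribery | constructive, destructive | $\mathcal{E}_1^+$, $\mathcal{E}_1^-$ |
| constructive control by partition of voters | TP, TE | $\mathcal{E}_2$ |
| destructive control by partition of voters | TP, TE | $\mathcal{E}_2$ |
| constructive control by partition of candidates | TP, TE | $\mathcal{E}_3$ |
| constructive control by run-off partition of candidates | TP, TE | $\mathcal{E}_3$ |

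Table 1: **The twelve attacks** and the systems we use for them.

An oracle in P adds no power to polynomial time, so the following is immediate.

**Corollary 3.2 ([HHM12])** *Under the same hypothesis, each attack in Table 1 has an election system for which search does not polynomial-time Turing reduce to decision.*

The hypothesis is used only in the next lemma. Throughout, $a$ and $b$ are two fixed, distinct strings.

**Lemma 3.3 (Splitting Lemma)** *If* $\mathrm{P} \neq \mathrm{NP} \cap \mathrm{coNP}$, *then there is a family of finite sets of strings, called* keys, *with the properties below. Here a* split *of a set is a partition of it into two keys, and a set is* splittable *if it has a split.*

1. *The empty set is a key, no singleton is a key, and no key contains $a$ or $b$.*
2. *Keys can be recognized in polynomial time, and so can splittable sets.*
3. *No polynomial-time function finds a split of every nonempty splittable set.*

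The idea is that a key spells out a certificate for some input $x$, by holding one of two tokens for each bit position. Two disjoint keys for the same $x$ must together use *all* the tokens for $x$. So the only question about certificates that splittability ever raises is whether $x$ has one at all, and we arrange that it always does.

## 4 Proofs

We first prove the lemma. Sections 4.2–4.4 then prove Theorem 3.1 from a fixed family of keys. Each system there has a polynomial-time winner problem, because keys are easy to recognize. Each also has at most one winner in every election, so TP and TE coincide and we do not distinguish them.

### 4.1 The Splitting Lemma

**Proof of Lemma 3.3.** Let $L \in (\mathrm{NP} \cap \mathrm{coNP}) - \mathrm{P}$. Fix polynomial-time verifiers for $L$ and for its complement. By padding, we may assume that on input $x$ both use witnesses of length exactly $m = m(|x|) \geq 2$, where $m$ is a polynomial. Call $y \in \{0,1\}^m$ a *certificate* for $x$ if one of the verifiers accepts $(x,y)$. Every $x$ has a certificate.

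Encode triples in a standard way as strings other than $a$ and $b$. For $y \in \{0,1\}^m$, let $\bar y$ be its bitwise complement, and put

$$S(x,y) = \{\langle x,i,y_i\rangle : 1 \leq i \leq m\}, \qquad U(x) = \{\langle x,i,c\rangle : 1 \leq i \leq m,\ c \in \{0,1\}\}.$$

The keys are $\emptyset$ and the sets $S(x,y)$ for which $y$ or $\bar y$ is a certificate for $x$. Property 1 holds. Keys are recognized by reading off $x$ and $y$ and running the verifiers. Every $U(x)$ is splittable, since a certificate $y$ gives the split $(S(x,y), S(x,\bar y))$.

To finish property 2, we claim that a set $T$ is splittable if and only if

- $T$ is a key, or
- $T$ consists of triples, and grouping them by first component gives exactly two groups, both keys, or
- $T = U(x)$ for some $x$.

Each condition can be tested in polynomial time and implies that $T$ is splittable. Conversely, take a split of $T$. If one part is empty, the first condition holds. Otherwise the parts are $S(x,y)$ and $S(x',y')$. If $x \neq x'$, the second condition holds. If $x = x'$, disjointness forces $y' = \bar y$, and the third holds.

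For property 3, note that $U(x)$ is not a key. So the first part of any split of $U(x)$ is a set $S(x,y)$ in which $y$ or $\bar y$ is a certificate for $x$. Then $x \in L$ exactly when the verifier for $L$ accepts $(x,y)$ or $(x,\bar y)$. Finding splits in polynomial time would therefore put $L$ in P. ❑

### 4.2 Theorem 3.1, Manipulation and Bribery Cases

Here the split is written on a single ballot, with $a$ as the divider.

**Proof of Theorem 3.1, manipulation and bribery cases.** When $a$ is a candidate, call a vote a *cut* if the candidates above $a$ form a key and so do those below $a$. We use $\mathcal{E}_1^+$ for the constructive attacks and $\mathcal{E}_1^-$ for the destructive ones.

- In $\mathcal{E}_1^+$, $a$ wins if and only if $a \in C$ and some vote is a cut.
- In $\mathcal{E}_1^-$, $a$ wins if and only if $a \in C$ and no vote is a cut.

No one else ever wins.

*Decision.* Instances with $p \neq a$ are trivial. If $p = a$, each of the four attacks succeeds exactly when some resulting vote is a cut. If the attacker cannot set any vote, we inspect the given votes. If she can set at least one, success is possible exactly when $C - \{a\}$ is splittable.

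*Search.* Given a nonempty splittable $T$, take $C = T \cup \{a\}$, $p = a$, and one voter. For manipulation, this voter is the manipulator. For bribery, she has an arbitrary vote and $k = 1$. Success is possible, and after any successful action her vote displays a split of $T$. So a polynomial-time search function would contradict property 3. ❑

### 4.3 Theorem 3.1, Control by Partition of Voters Cases

Here the set to be split consists of the voters' top choices. Top choices can repeat, so we let a repetition count as an automatic pass.

**Proof of Theorem 3.1, partition of voters cases.** For a collection $W$ of voters, let $\mathrm{top}(W)$ be the set of their top choices. Say that $W$ *passes* if two of its voters share a top choice or $\mathrm{top}(W)$ is a key. The system $\mathcal{E}_2$ is as follows.

- $b$ wins if and only if $b \in C$ and either $\|C\| \leq 2$ or $V$ does not pass.
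- $a$ wins if and only if $a \in C$ and $b$ does not win.

No one else ever wins.

*Decision.* If $b \notin C$ or $\|C\| \leq 2$, the votes are ignored in every round, so it suffices to try one partition. Otherwise there are two possible outcomes. If some part does not pass, $b$ reaches the final round and wins it, as that round has at most two candidates. If both parts pass, $b$ is eliminated and the final winner set is $C \cap \{a\}$. It suffices to determine which outcomes are attainable.

The first is attainable exactly when $V \neq \emptyset$, since the empty collection passes and a single voter does not. If two voters share a top choice, the partition $(V,\emptyset)$ attains the second. If no two do, both parts of $(V_1,V_2)$ pass exactly when $(\mathrm{top}(V_1), \mathrm{top}(V_2))$ is a split of $\mathrm{top}(V)$. The second outcome is then attainable exactly when $\mathrm{top}(V)$ is splittable.

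*Search.* Given a nonempty splittable $T$, take $C = T \cup \{a,b\}$ and, for each $t \in T$, one voter whose top choice is $t$. Let $p = a$ for the constructive attack and $p = b$ for the destructive one. In both cases success means the second outcome, so the successful partitions correspond exactly to the splits of $T$. A polynomial-time search function would contradict property 3. ❑

### 4.4 Theorem 3.1, Control by Partition and Run-Off Partition of Candidates Cases

Here $b$ stands in the way of $a$. One key is spent on removing $b$, and $a$ needs another in order to win.

**Proof of Theorem 3.1, candidate-partition cases.** The system $\mathcal{E}_3$ ignores the votes.

- $b$ wins if and only if $b \in C$ and $C - \{b\}$ is not a nonempty key.
- $a$ wins if and only if $a \in C$ and $C - \{a\}$ is a key.

No one else ever wins. Since no key contains $b$, candidate $a$ never wins when $b$ is present. In particular, there is at most one winner. The following argument applies both with and without a run-off.

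*Decision.* If $p \notin \{a,b\}$, the answer is no. If $p = b$, or if $p = a$ and $b \notin C$, the partition $(C - \{p\}, \{p\})$ succeeds. Indeed, the set of finalists is $\{b\}$ or $\{a,b\}$ in the first case, and is $\{a\}$ in the second.

There remains the case $p = a$ and $b \in C$. We claim that the parts of any successful partition are

$$\{b\} \cup K \quad\text{and}\quad \{a\} \cup K', \qquad \text{where $K$ and $K'$ are keys and } K \neq \emptyset. \tag{$*$}$$

For $a$ to win the final round, $b$ must lose a first-round election. So the part containing $b$ is $\{b\} \cup K$ for a nonempty key $K$. That part does not contain $a$ and has no winner. Now $a$ must win the election whose candidate set is the other part, since that election is her first round if there is a run-off and is the final round if there is not. Hence the other part is $\{a\} \cup K'$ for a key $K'$, which proves the claim.

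Conversely, a partition as in $(*)$, taken in that order, succeeds: the first part has no winner, and $a$ wins on both $\{a\} \cup K'$ and $\{a\}$. So the answer is yes exactly when $C - \{a,b\}$ is nonempty and splittable.

*Search.* Given a nonempty splittable $T$, take $C = T \cup \{a,b\}$, $V = \emptyset$, and $p = a$. Success is possible, and by $(*)$ deleting $a$ and $b$ from any successful partition leaves a split of $T$. A polynomial-time search function would contradict property 3. ❑

This completes the proof of all twelve cases.

## 5 Related Work

Theorem 3.1 is due to Hemaspaandra, Hemaspaandra, and Menton [HHM12], and theirs is the only earlier proof we know of. Our comparisons and section numbers refer to their March 2012 report; conference and journal versions appeared later. Several of our devices come from their proof:

- candidate names that record an instance, a position, and a bit (their Section 4.1.7);
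- accepting a solution or its complement, and using the fact that disjoint assignments are complementary (Sections 4.1.5 and 4.1.7);
- reading top choices, treating a repetition as success, and recognizing the final round by its size (Section 4.1.5);
- special candidates who obstruct the preferred one (Section 4.1.8);
- merging TP and TE by never having two winners (Sections 4.1.5 and 4.1.9).

Our $\mathcal{E}_2$ in particular is a streamlined form of their voter-partition system. What we add is the Splitting Lemma as a common basis for all the cases, the reading of a ballot as a split, and the single system $\mathcal{E}_3$.

The certificates in Section 4.1, which always exist but are hard to find, go back to Borodin and Demers [BD76] and Valiant [Val76]. The proof in [HHM12] cites a version of that result for Boolean formulas. We use the underlying two-verifier argument directly. Carleton et al. [CCH+22] also recount that argument, in a paper on the different question of whether control types that coincide as decision problems have the same search complexity. See [Hem18] for a survey of the setting.

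Our proof also works from the weaker hypothesis that [HHM12] calls the Borodin-Demers Condition. This says that there is a set $B \in \mathrm{P}$ of satisfiable formulas such that no polynomial-time function finds a satisfying assignment for every member of $B$. In Section 4.1, take $m = |x|+2$ and call $y$ a certificate for $x$ if $x \notin B$ or $y$ begins with a satisfying assignment of $x$. Certificates still always exist and are easy to check, and for $x \in B$ a split of $U(x)$ yields a satisfying assignment. So the lemma holds, and Sections 4.2–4.4 apply unchanged.

## 6 Conclusions

All twelve separations follow from one fact: recognizing that a set splits into two keys can be easy when finding the split is hard. As in [HHM12], the systems ignore voters' names and the order of the ballots, and manipulation search is already hard with one manipulator. Since our systems never have two winners, the same proof also establishes all twelve cases in the unique-winner model.
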